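\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lra}{\longrightarrow}
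\newcommand{\wed}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title[Instanton bundles with non-unirational moduli]{Instanton bundles on $\PP^{2n+1}$ with non-unirational moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rationality problem for the moduli spaces of instanton bundles on $\PP^{2n+1}$ has, in general, a negative answer. For every $n\geq 4$ and every sufficiently large charge $k$, the moduli space has an irreducible component that dominates an $18$-dimensional variety of general type. The same holds for symplectic instanton bundles, for every $k\geq 5$ and every sufficiently large $n$. These components come from line bundles on K3 surfaces. They are generically smooth, of dimension $4n^2+8n+22$ and $4n^2+8n+24$, respectively.
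\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Monads reduce the study of vector bundles on complex projective spaces to the study of matrices satisfying quadratic equations. The best known example is that of instanton bundles, whose definition was extended from $\PP^3$ to $\PP^{2n+1}$ by Okonek and Spindler \cite{os}, in connection with Yang--Mills theory in dimension $4n$ \cite{cgk}. A \emph{$k$-instanton bundle} on $\PP^{2n+1}=\PP(V)$ is the cohomology bundle, of rank $2n$, of a monad
\begin{equation}\label{E:monad}
0\lra A\otimes\sO(-1)\overset{\alpha}{\lra}W\otimes\sO\overset{\beta}{\lra}B\otimes\sO(1)\lra 0
\end{equation}
with $\dim A=\dim B=k$ and $\dim W=2n+2k$. The monad is \emph{symplectic} if $W$ is a symplectic vector space, $B=A^*$, and $\beta$ is the transpose of $\alpha$. We write $\mathrm I(n,k)$ and $\mathrm I^s(n,k)$ for the moduli spaces of all, respectively of symplectic, $k$-instanton bundles. They are affine, by a theorem of Costa and Ottaviani \cite{co}, and $\mathrm I(n,k)$ can be singular \cite{ao2} and reducible \cite{ao3}.

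The rationality problem asks whether the equations $\beta\circ\alpha=0$ can be solved in terms of independent parameters, that is, whether the irreducible components of these moduli spaces are rational, or at least unirational. For $n=1$ see Hirschowitz and Narasimhan \cite{hn} and Halic and Tajarod \cite{ht}. For $n\geq2$ one has the following positive results.

\begin{theorem}\label{T:known}
\emph{(1) (Ancona--Ottaviani \cite{ao2})} The moduli space of stable $2$-instanton bundles on $\PP^{2n+1}$ is irreducible and unirational.

\emph{(2) (Hoffmann \cite{ho})} The moduli space of the special instanton bundles of Spindler and Trautmann \cite{st} is rational.

\emph{(3) (Costa--Hoffmann--Mir\'o-Roig--Schmitt \cite{chms})} The moduli space of symplectic Rao--Skiti bundles is rational. That of symplectic 't Hooft bundles is unirational, and it is stably rational for many values of $n$ and $k$.
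\end{theorem}

As far as we know, no component of $\mathrm I(n,k)$ or of $\mathrm I^s(n,k)$ has been shown to be irrational. The purpose of this paper is to prove that both spaces can have components that are not even rationally connected.

\begin{theorem}\label{T:main}
\emph{(a)} Let $n\geq4$. For every sufficiently large $k$, $\mathrm I(n,k)$ has a generically smooth irreducible component $Z$ of dimension $4n^2+8n+22$ that admits a dominant rational map to an $18$-dimensional variety of general type.

\emph{(b)} Let $k\geq5$. For every sufficiently large $n$, $\mathrm I^s(n,k)$ has a generically smooth irreducible component $Z^s$ of dimension $4n^2+8n+24$ that admits a dominant rational map to an $18$-dimensional variety of general type.

In particular, $Z$ and $Z^s$ are not unirational. The general member of either component is trivial on a general line.
\end{theorem}

By the last assertion, the theorem remains valid if trivial splitting type is made part of the definition, as in \cite{os} and \cite{chms}. Notice also that the dimension of $Z$ does not depend on the charge. We do not make the lower bounds on $k$ in (a) and on $n$ in (b) explicit, and our method says nothing about $n\leq3$ or $k\leq4$.

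\vskip2mm

Let us outline the proof. Both components are built from graded modules $M=M_{-1}\oplus M_0\oplus M_1$ over a polynomial ring in $m+1$ variables, with Hilbert function $(p,\,p+m,\,p)$, on which every non-zero linear form acts with maximal rank. Such a module defines a $p$-instanton bundle on $\PP^{2m+1}$ and a symplectic $(m+1)$-instanton bundle on $\PP^{2p-1}$ (Section~\ref{S:prelim}).

We take $M_j=\tH^1(G(j))$, where $G$ is a line bundle with very negative square on a K3 surface blown up at two points and mapped to $\PP^m$. The maximal rank condition is a condition on the restrictions of $G$ to all the hyperplane sections. We verify it using Mumford's theorem on $0$-cycles (Section~\ref{S:modules}).

The main point is that the resulting instanton bundles have no deformations other than the obvious ones. We realize the duals of their deformation complexes as the cohomology of Koszul type complexes on the square of the surface. These complexes are exact away from the diagonal and a finite set. Since $G$ is far from being effective, the computation reduces to one on the diagonal (Section~\ref{S:def}).

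Finally, we recover the K3 surface from the bundle (Sections~\ref{S:large} and~\ref{S:sympl}). This gives a map to a moduli space of lattice polarized K3 surfaces, which is of general type by a theorem of Ma \cite{ma}. The assertion about the splitting type in (a) needs a degeneration, which is described in Appendix~\ref{A:elliptic}.

\vskip2mm

\noindent
{\bf Notation.}\quad (i) We work over $\CC$. $\PP(V)$ is the space of lines in $V$, and $\h^i$ denotes the dimension of $\tH^i$.

(ii) We fix an integer $m\geq4$ and a vector space $U$ of dimension $m+1$, and we put $P:=\PP(U^*)$, so that $U=\tH^0(\sO_P(1))$.

(iii) A \emph{module} is a finite dimensional graded $\Sym U$-module $M$ concentrated in degrees $-1,0,1$. Homomorphisms have degree $0$. The \emph{dual} module is defined by $M^\vee_j:=(M_{-j})^*$.

(iv) We use the same letter for a line bundle and for its divisor class. If $F$ is a line bundle on a smooth surface $S$, we put $F^D:=\omega_S\otimes F^{-1}$.

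\section{Preliminaries}\label{S:prelim}

In this section we recall some standard facts about instanton monads and attach two such monads to a module. Then we state the results about K3 surfaces that we need.

\begin{remark}\label{R:monads}
(i) Every morphism between instanton bundles lifts uniquely to their monads \cite[Prop.~2.4]{ho}, and every instanton bundle is simple \cite[Thm.~2.8]{ao1}.

(ii) The cohomology bundle of \eqref{E:monad} is trivial on the line spanned by $v,v'\in V$ if and only if $\beta(v')\alpha(v)\colon A\to B$ is bijective (see \cite[Ch.~II, \S4.2]{oss}).

(iii) $\mathrm I(n,k)$ is the geometric quotient of the scheme of monads \eqref{E:monad} by $\GL(A)\times\GL(W)\times\GL(B)$, and $\mathrm I^s(n,k)$ is the geometric quotient of the scheme of symplectic monads by $\GL(A)\times\Sp(W)$ (see \cite{co}). By (i), the stabilizers for the second action are finite.

(iv) Linearizing the first action and the equation $\beta\alpha=0$, one gets the \emph{deformation complex}
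\begin{multline}\label{E:defcx}
\End A\oplus\End W\oplus\End B\lra V^*\otimes\big(\Hom(A,W)\oplus\Hom(W,B)\big)\\
\lra S^2V^*\otimes\Hom(A,B),
\end{multline}
placed in degrees $0,1,2$. Its $1$-cocycles form the tangent space to the scheme of monads, and its $1$-coboundaries form the tangent space to the orbit.
\end{remark}

\begin{definition}\label{D:tight}
A module $M$ is \emph{tight of type $p$}, where $p\geq 2$, if $\dim M_{-1}=\dim M_1=p$, $\dim M_0=p+m$ and, for every $u\in U\setminus\{0\}$, the map $u\colon M_{-1}\to M_0$ is injective and the map $u\colon M_0\to M_1$ is surjective. We attach two bundles to such a module.

(a) Put $V=U\otimes\CC^2$, $A=M_{-1}$, $W=M_0\otimes\CC^2$, $B=M_1\otimes\wed^2\CC^2$ and
\[
\alpha(u_1,u_2)\,a=(u_1a,\,u_2a),\qquad \beta(u_1,u_2)(w_1,w_2)=u_1w_2-u_2w_1 .
\]
This is a $\GL_2$-equivariant monad. Its cohomology $E(M)$ is a $p$-instanton bundle on $\PP^{2m+1}$. (The special instanton bundles of \cite{os}, \cite{st} have monads of this shape.)

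(b) Put $V=M_{-1}\oplus M_1^*$, $A=U$ and $W=M_0\oplus M_0^*$, with the symplectic form $\langle(w,\lambda),(w',\lambda')\rangle=\lambda'(w)-\lambda(w')$. Let $\alpha(v)u=uv$ be the multiplication in $M\oplus M^\vee$. For $v=(a,c)$ one has $\langle uv,u'v\rangle=c(u'ua)-c(uu'a)=0$, and $uv\neq0$ if $u\neq0$ and $v\neq0$. One gets a symplectic monad. Its cohomology $E^s(M)$ is an $(m+1)$-instanton bundle on $\PP^{2p-1}$.
\end{definition}

For two modules $M'$, $M$, let $D(M',M)$ be the complex
\begin{multline*}
{\textstyle\bigoplus_j}\Hom(M'_j,M_j)\lra U^*\otimes\big(\Hom(M'_{-1},M_0)\oplus\Hom(M'_0,M_1)\big)\\
\lra\wed^2U^*\otimes\Hom(M'_{-1},M_1)
\end{multline*}
with differentials
\[
(d\psi)(u)=u\psi-\psi u,\qquad (d\gamma)(u,u')=u\gamma(u')-u'\gamma(u)+\gamma(u)u'-\gamma(u')u .
\]
Let $D^+(M)$ be the complex
\begin{multline*}
\End M_0\lra U^*\otimes\big(\Hom(M_{-1},M_0)\oplus\Hom(M_0,M_1)\big)\\
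\lra S^2U^*\otimes\Hom(M_{-1},M_1)
\end{multline*}
with differentials $(d\psi)(u)=(\psi u,\,-u\psi)$ and $d(\gamma,\delta)(u)=u\gamma(u)+\delta(u)u$. Both are placed in degrees $0,1,2$. Notice that $\tH^0(D(M',M))=\Hom(M',M)$.

\begin{lemma}\label{L:decomp}
The deformation complex of the monad of $E(M)$ is isomorphic to $D(M,M)\oplus D^+(M)^{\oplus3}$.
\end{lemma}

\begin{proof}
The group $\SL_2$ acts on \eqref{E:defcx}, and only the representations $\CC$ and $S^2\CC^2$ occur. Since $S^2V^*\simeq\wed^2U^*\oplus(S^2U^*\otimes S^2\CC^2)$, the invariant part is $D(M,M)$.

The highest weight vectors of the other isotypic part are, in degree $0$, the maps $(w_1,w_2)\mapsto(\psi w_2,0)$ and, in degree $1$, the pairs
\[
\dot\alpha(u_1,u_2)\,a=(\gamma(u_2)a,\,0),\qquad\dot\beta(u_1,u_2)(w_1,w_2)=-\delta(u_2)w_2 .
\]
The coboundary of $\psi$ is the pair with $\gamma(u)=\psi u$, $\delta(u)=-u\psi$. Moreover, $\beta\dot\alpha+\dot\beta\alpha=-u_2\gamma(u_2)-\delta(u_2)u_2$. Hence the highest weight vectors form a complex isomorphic to $D^+(M)$.
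\end{proof}

\begin{lemma}[Mumford]\label{L:mumford}
Let $X$ be a projective K3 surface, $\zeta\in\CH_0(X)$, and let $n_1,\dots,n_l$ be non-zero integers. Then the set of points $(z_1,\dots,z_l)\in X^l$ with $\sum n_i[z_i]=\zeta$ is a countable union of closed subvarieties of dimension $\leq l$.
\end{lemma}

\begin{proof}
Let $\eta$ be a non-zero regular $2$-form on $X$. By \cite{mum} (see also \cite[Ch.~10]{vo}), the set is a countable union of closed subvarieties, and $\sum n_i\,\mathrm{pr}_i^*\eta$ vanishes on the smooth locus of each of them. This form is nondegenerate on $X^l$, which has dimension $2l$.
\end{proof}

\begin{remark}\label{R:k3}
For $d\geq2$, let $\Lambda_d$ be the lattice with basis $H,L$ and
\[
H^2=2m+2,\qquad H\cdot L=1,\qquad L^2=-2d .
\]
Its discriminant is $-(4(m+1)d+1)$. We refer to \cite{huy}, \cite{do}, \cite{bea} for (i) and (ii) below.

(i) There is an elliptic K3 surface $X_0$ with fibre class $f$, a section $\sigma$, and $\operatorname{Pic}X_0=\ZZ\sigma\oplus\ZZ f\oplus\ZZ\theta$, where $\theta$ is orthogonal to $\sigma,f$ and $\theta^2=-2d$. All its fibres are integral. The classes $H=\sigma+(m+2)f$ and $L=f+\theta$ span a primitive copy of $\Lambda_d$, and $H$ is ample.

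(ii) The triple $(X_0,H,L)$ belongs to a locally universal family of triples $(X,H,L)$, with $H$ ample, over a smooth irreducible variety $\mathcal B$ of dimension $18$. The very general member has $\operatorname{Pic}X=\Lambda_d$. Let $T_d$ be the orthogonal complement of $\Lambda_d$ in the K3 lattice; it is even, of signature $(2,18)$. Let $\cF_d$ be the quotient of the associated Hermitian symmetric domain by the stable orthogonal group $\widetilde{\mathrm O}{}^+(T_d)$. The period map $\mathcal B\to\cF_d$ is a dominant quasi-finite morphism, and its value depends only on the isomorphism class of $(X,H,L)$.

(iii) Ma \cite[Thm.~1.3]{ma} proved that there are only finitely many even lattices of signature $(2,l)$, $l\geq9$, for which the quotient by the stable orthogonal group is not of general type. The lattices $T_d$ have distinct discriminants, hence \emph{$\cF_d$ is of general type for $d\gg0$}.
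\end{remark}

\section{The modules attached to a K3 surface}\label{S:modules}

Let $\cT_0$ be the variety parametrizing a member $(X,H,L)$ of $\mathcal B$ together with two distinct points $x,y\in X$ imposing independent conditions on $|H|$. It is irreducible, of dimension $22$. For a point of $\cT_0$, let $\pi\colon S\to X$ be the blow-up of $x$ and $y$ and let $R$ be the sum of the two exceptional curves, so that $\omega_S=\sO_S(R)$. Put
\[
\sO_S(1):=\pi^*H-R,\qquad G:=\pi^*L .
\]
The triple $(S,\sO_S(1),G)$ determines $(X,H,L)$ and $\{x,y\}$, and $(X,H)$ has finitely many automorphisms. Therefore each isomorphism class of such triples arises from finitely many points of $\cT_0$.

One has $\h^0(\sO_S(1))=m+1$. Let $\cT\to\cT_0$ be the principal $\GL(U)$-bundle of isomorphisms $U\simeq\tH^0(\sO_S(1))$. A point of $\cT$ defines a rational map $\varphi\colon S\dashrightarrow P$ and, for every line bundle $F$ on $S$, a module $M(F)$ with
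\[
M(F)_j:=\tH^1(S,F(j)),\qquad j=-1,0,1 .
\]
We write $M:=M(G)$. By Serre duality, $M(G^D)\simeq M^\vee$. In terms of $X$,
\[
M_{-1}=\tH^1(L-H),\qquad M_0=\tH^1(L),\qquad M_1=\tH^1(\sI_{\{x,y\}}(L+H)).
\]
By Riemann--Roch,
\begin{equation}\label{E:chi}
\chi(G(j))=\chi(G^D(j))=mj^2+2-d .
\end{equation}
We put $p:=d-m-2$ and denote by $I_2$ the kernel of $S^2U\to\tH^0(\sO_S(2))$.

\begin{definition}\label{D:adm}
Let $r\geq m$ be an integer. A point of $\cT_0$ (or of $\cT$) is \emph{$r$-admissible} if the following hold:
\begin{enumerate}
\item[(A1)] $\tH^0$ and $\tH^2$ of $\pi^*(eL+jH)+iR$ vanish for $e\in\{\pm1,\pm2\}$, $|j|\leq r$ and $i\in\ZZ$;
\item[(A2)] $\varphi$ is an unramified morphism with $\varphi^*\sO_P(1)=\sO_S(1)$, and $S\times_PS$ is the disjoint union of the diagonal $\Delta$ and of a finite scheme;
\item[(A3)] $M$ is tight of type $p$;
\item[(A4)] there is $a\in M_{-1}$ whose annihilator in $S^2U$ is $I_2$;
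\item[(A5)] there are $u,u'\in U$ such that $uu'\colon M_{-1}\to M_1$ is bijective.
\end{enumerate}
\end{definition}

In the next four lemmas we assume that $\operatorname{Pic}X=\Lambda_d$. Degrees of curves on $X$ are taken with respect to $H$.

\begin{lemma}\label{L:small}
Fix $c>0$. If $d$ is large in terms of $m$ and $c$, then every effective divisor on $X$ of degree $\leq c$ is linearly equivalent to a multiple of $H$.
\end{lemma}

\begin{proof}
If $C\sim aH+bL$ is an integral curve of degree $\leq c$ then, since $C^2\geq-2$,
\[
b^2\big(4(m+1)d+1\big)=(C\cdot H)^2-H^2C^2\leq c^2+2H^2 .
\]
For large $d$ this forces $b=0$.
\end{proof}

From now on $d$ is so large that the lemma applies with $c=rH^2+2$. Then $X$ contains no curve of degree $<H^2$, every member of $|H|$ is integral, and every member of $|2H|$ is integral or a sum of two members of $|H|$. Condition (A1) holds as well. Indeed, the direct image by $\pi$ of an effective divisor is effective, which gives the vanishing of $\tH^0$, and that of $\tH^2$ follows by Serre duality. By \eqref{E:chi}, $M$ has Hilbert function $(p,\,p+m,\,p)$.

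\begin{lemma}\label{L:A2}
Condition \emph{(A2)} holds for very general $x,y\in X$.
\end{lemma}

\begin{proof}
Call a finite subscheme $\Gamma\subset X$ \emph{dependent} if $\tH^1(\sI_\Gamma(H))\neq0$. By a theorem of Knutsen \cite[Thm.~1.1]{kn}, if $H^2\geq4l$ and $X$ contains no curve of degree $\leq2l+2$, then there is no dependent scheme of length $\leq l+1$. Since $H^2\geq10$, there is none of length $\leq3$, and for $m\geq5$ there is none of length $4$.

\vskip2mm
\noindent{\bf Claim.}\quad\emph{If $m=4$, only finitely many dependent schemes of length $4$ contain both $x$ and $y$, and they are reduced.}
\vskip2mm

\noindent
Let $\Gamma$ be dependent of length $4$. By Serre duality there is a non-split extension
\[
0\lra\sO_X\lra\mathscr F\lra\sI_\Gamma(H)\lra0 .
\]
The sheaf $\mathscr F$ is locally free, because otherwise its double dual would give a non-split extension for a proper subscheme of $\Gamma$. It is slope stable, because an invertible subsheaf of degree $\geq5$ would map non-trivially to $\sI_\Gamma(H)$ and produce a curve of degree $\leq5$.

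If $\mathscr F'$ is a second bundle obtained in this way, then $\chi(\mathscr F,\mathscr F')=8+c_1^2-4c_2=2$. Serre duality and stability give $\mathscr F\simeq\mathscr F'$, as in Mukai \cite{muk}. Hence all the schemes $\Gamma$ have the same class $c_2(\mathscr F)$ in $\CH_0(X)$. By Lemma~\ref{L:mumford}, those of their supports that consist of $l$ points form a family of dimension $\leq l$. The Claim follows because $\dim X\times X=4$.

\vskip2mm

Now let $\xi\subset S$ be a subscheme of length $l\leq2$. Since $\sO_S(-R)$ is very ample over $X$, the map $\sI_{\{x,y\}}=\pi_*\sO_S(-R)\to\pi_*\sO_\xi(-R)$ is surjective. Its kernel is the ideal of a scheme $\Gamma$ of length $l+2$ with support $\{x,y\}\cup\pi(\xi)$. If $\Gamma$ is not dependent, then $U\to\tH^0(\sO_\xi(1))$ is surjective. Consequently $\sO_S(1)$ is globally generated, and $\varphi$ embeds every subscheme of length $2$ except for finitely many reduced ones.
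\end{proof}

\begin{lemma}\label{L:A3}
Condition \emph{(A3)} holds for very general $x,y\in X$.
\end{lemma}

\begin{proof}
A non-zero $u\in U$ defines an integral curve $C\in|H|$ through $x$ and $y$. Let $\mathscr J\subset\sO_C$ be the ideal of $\{x,y\}$. There are exact sequences
\begin{gather*}
0\lra\sO_X(L-H)\overset{u}{\lra}\sO_X(L)\lra\sO_C(L)\lra0,\\
0\lra\sO_X(L)\overset{u}{\lra}\sI_{\{x,y\}}(L+H)\lra\mathscr J(L+H)\lra0 .
\end{gather*}
It thus suffices to exclude the following two cases.

\vskip2mm
\noindent{\bf Case 1.}\quad $\tH^0(\sO_C(L))\neq0$.
\vskip2mm

\noindent
Let $\Sigma$ be the closed set of all members of $|H|$ with this property. If $C\in\Sigma$ then, since $L\cdot C=1$ and $C$ has positive arithmetic genus, $\h^0(\sO_C(L))=1$ and $\sO_C(L)\simeq\sO_C(z)$ for a unique point $z$. One has $[z]=H\cdot L$ in $\CH_0(X)$. By Lemma~\ref{L:mumford}, these points $z$ vary in a set of dimension $\leq1$.

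Suppose that infinitely many $C\in\Sigma$ give the same $z$. Then there is a non-constant map from a smooth complete curve $T$ to $|H|$ with $\sO_{C_t}(L)\simeq\sO_{C_t}(z)$ for general $t\in T$. The total space $\mathcal C\subset X\times T$ is integral and the projection $\rho\colon\mathcal C\to X$ is surjective. The bundle $\rho^*L$ has a rational section whose Weil divisor is $\{z\}\times T$ plus a combination of curves $C_t\times\{t\}$. Applying $\rho_*$ one gets $(\deg\rho)L\in\ZZ H$, a contradiction.

It follows that $\dim\Sigma\leq1$. The pairs $(x,y)$ lying on a member of $\Sigma$ therefore form a set of dimension $\leq3$.

\vskip2mm
\noindent{\bf Case 2.}\quad $\tH^1(\mathscr J(L+H))\neq0$.
\vskip2mm

\noindent
Since $\omega_C=\sO_C(H)$, there is a non-zero morphism $\mathscr J(L)\to\sO_C$. It is injective and, by comparison of Euler characteristics, its cokernel is the structure sheaf of a point $z$. In the Grothendieck group of $X$ one has
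\[
[\sO_C(L)]-[\sO_C]=[\sO_x]+[\sO_y]-[\sO_z].
\]
Taking second Chern classes gives $[x]+[y]-[z]=H\cdot L$ in $\CH_0(X)$. By Lemma~\ref{L:mumford}, $(x,y)$ lies in a countable union of subvarieties of dimension $\leq3$.
\end{proof}

\begin{lemma}\label{L:A4}
If $d$ is large in terms of $m$, then condition \emph{(A4)} holds.
\end{lemma}

\begin{proof}
An element $q\in S^2U\setminus I_2$ defines a curve $Q\in|2H|$. The kernel of $q\colon M_{-1}\to M_1$ is contained in that of $q\colon\tH^1(L-H)\to\tH^1(L+H)$, so its dimension is at most $\h^0(\sO_Q(L+H))$. If $Q$ is integral, this number is at most $Q\cdot(L+H)+1=4m+7$. If $Q=C+C'$, it is at most $\h^0(\sO_C(L))+\h^0(\sO_{C'}(L+H))\leq2m+6$. The union of all these kernels therefore has dimension $\leq\dim S^2U+4m+7$, which is less than $p$ for large $d$.
\end{proof}

\begin{proposition}\label{P:adm}
If $d$ is large in terms of $m$ and $r$, then the $r$-admissible points contain a dense open subset of $\cT_0$.
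\end{proposition}

\begin{proof}
Conditions (A1)--(A4) are constructible, and they hold on a dense set by the preceding lemmas. Condition (A5) holds generically by Proposition~\ref{P:split}.
\end{proof}

\section{The deformations of the modules}\label{S:def}

We first choose $r$. Given two morphisms $\varphi'\colon S'\to P$ and $\varphi\colon S\to P$ as in (A2), put
\[
Y:=S'\times S,\qquad\sV:=\varphi'^*(\Omega_P(1))\boxtimes\sO_S(-1).
\]
The pull-back to $Y$ of Beilinson's resolution \cite{bei} of the diagonal of $P\times P$ is the Koszul complex $\wed^\bullet\sV$ of a morphism $s\colon\sV\to\sO_Y$ whose image is the ideal of $S'\times_PS$.

When $\varphi'=\varphi$, let $\sH_2$ and $\sH_1$ be the kernel and the cokernel of
\[
S^2\sV\lra\sV,\qquad v^2\longmapsto s(v)v,
\]
and let $\sN$ be the normal bundle of $\varphi$. These sheaves do not involve $L$. Polarized K3 surfaces of degree $2m+2$ form a bounded family, hence so do the pairs $(S,\varphi)$ satisfying (A2), and so do the sheaves $\sN$ and $\sH_2$. We can therefore fix $r\geq m$, \emph{depending only on $m$}, such that for all these pairs:
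\begin{enumerate}
\item[(B1)] $\sN^\vee(r)$ is globally generated;
\item[(B2)] $\sH_2$ is the cokernel of a morphism between direct sums of line bundles $\sO_Y(-a,-a)$ with $0\leq a<r$.
\end{enumerate}
For the rest of the paper $d$ is large and, except in the Appendix, $\cT_0$ and $\cT$ are replaced by dense open sets of $r$-admissible points, the second being the inverse image of the first.

\vskip2mm

Consider two points of $\cT$, with data $(S',\varphi',G')$ and $(S,\varphi,G)$. Let $F'$ be $G'$ or $G'^D$, and let $F$ be $G$ or $G^D$. On $Y$, put
\begin{gather*}
N:=F'(-1)\boxtimes F^D(-1),\qquad N_1:=N(0,2),\\
\sL:=\sO_Y(1,0)\oplus\sO_Y(0,1),
\end{gather*}
and let $\varepsilon\colon U\otimes\sO_Y\to\sL$ be the evaluation map. The symmetric and exterior squares of this two-term complex, tensored by $N$, are the complexes
\begin{align*}
\sK&:=N\otimes\big[\,\wed^2U\otimes\sO_Y\lra U\otimes\sL\lra S^2\sL\,\big],\\
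\sK^+&:=N\otimes\big[\,S^2U\otimes\sO_Y\lra U\otimes\sL\lra\wed^2\sL\,\big],
\end{align*}
placed in degrees $-2,-1,0$.

\begin{lemma}\label{L:koszul}
\emph{(a)} $\tH^i\big(D(M(F'),M(F))\big)^*\simeq\HH^{2-i}(Y,\sK)$. If the two points of $\cT$ coincide and $F'=F$, then also $\tH^i\big(D^+(M(F))\big)^*\simeq\HH^{2-i}(Y,\sK^+)$.

\emph{(b)} There are quasi-isomorphisms
\[
N_1\otimes\big[\wed^2\sV\to\sV\to\sO_Y\big]\lra\sK,\qquad N_1\otimes\big[S^2\sV\to\sV\to0\big]\lra\sK^+ .
\]
\end{lemma}

\begin{proof}
(a) By (A1) and the K\"unneth formula, for $0\leq a,b\leq2$ the only non-zero cohomology group of $N(a,b)$ is
\[
\tH^2(N(a,b))=M(F')_{a-1}\otimes M(F)_{1-b}^*=\Hom\big(M(F')_{a-1},M(F)_{1-b}\big)^* .
\]
Hence the hypercohomology is computed by applying $\tH^2$ term by term. The two components of $\varepsilon(u)$ act as $u\otimes1$ and $1\otimes u$. After changing the sign of one summand of $\sL$ in the case of $\sK$, the resulting complexes are the duals of $D(M(F'),M(F))$ and $D^+(M(F))$.

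(b) The complex $U\otimes\sO_Y\to\sL$ contains $s\colon\sV(0,1)\to\sO_Y(0,1)$ as a subcomplex, and the quotient is the identity of $\sO_Y(1,0)$. Locally the inclusion is a homotopy equivalence, so it induces quasi-isomorphisms on symmetric and exterior squares.
\end{proof}

\begin{proposition}\label{P:ext}
For $i=0,1$ one has
\[
\tH^i\big(D(M(F'),M(F))\big)\simeq\Ext^i_P(\varphi'_*F',\varphi_*F).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{L:koszul}(b), $\sK$ is quasi-isomorphic to the subcomplex of $N_1\otimes\wed^\bullet\sV$ formed by the terms of degree $\geq-2$. The quotient complex has in degree $-j$, for $3\leq j\leq m$, the term
\[
\big(F'(-1)\otimes\varphi'^*(\Omega^j_P(j))\big)\boxtimes F^D(1-j).
\]
The first factor is a quotient of a direct sum of copies of $F'(-2)$. By (A1), $\tH^2$ of both factors vanishes, so this term has no cohomology in degrees $\geq3$. The quotient complex thus has no hypercohomology in degrees $\geq0$, and
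\begin{equation}\label{E:full}
\HH^l(\sK)\simeq\HH^l(N_1\otimes\wed^\bullet\sV)\qquad\text{for } l\geq1 .
\end{equation}
By the projection formula, the right hand side is $\HH^l(P,\varphi'_*F'\otimes^{\mathbf L}\varphi_*F^D)$. Duality for the finite morphism $\varphi$ gives $\mathbf R\sH om(\varphi_*F,\omega_P)\simeq\varphi_*F^D[2-m]$. By Serre duality on $P$, this space is therefore dual to $\Ext^{2-l}_P(\varphi'_*F',\varphi_*F)$. Now apply Lemma~\ref{L:koszul}(a).
\end{proof}

\begin{corollary}\label{C:hom}
\emph{(a)} If $\Hom(M(F'),M(F))\neq0$, then $(S',\varphi',F')\simeq(S,\varphi,F)$.

\emph{(b)} With $M=M(G)$ and $M'=M(G')$, one has $\Hom(M,M)=\CC$ and $\Hom(M',M^\vee)=\Hom(M^\vee,M')=0$.

\emph{(c)} $\h^1(D(M,M))\leq22+m^2+2m$.
\end{corollary}

\begin{proof}
(a) By (A2), $\varphi_*F$ is a torsion free sheaf of rank $1$ on the integral surface $\varphi(S)$, whose normalization is $S$, and similarly for $\varphi'_*F'$. A non-zero morphism between these sheaves is injective, hence an isomorphism by \eqref{E:chi}. One recovers $(S,\varphi,F)$ from $\varphi_*F$ because $\mathscr End(\varphi_*F)=\varphi_*\sO_S$.

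(b) The first assertion follows from Proposition~\ref{P:ext}. The others follow from (a), since $G\cdot K_S=0$ while $G^D\cdot K_S=-2$.

(c) We have to bound the dimension of the space of first order deformations $\widetilde\sG$ of $\sG:=\varphi_*G$. Locally in the analytic topology, $\sG$ is the direct sum of the structure sheaves of some smooth surface germs, any two of which meet in at most a point. The sheaves $\sH om$ and $\mathscr Ext^1$ between distinct summands vanish, because the summands have depth $2$. Hence $\widetilde\sG$ is locally the direct sum of the structure sheaves of flat deformations of these germs. It follows that $\mathscr End(\widetilde\sG)$ is a flat commutative deformation of $\varphi_*\sO_S$, over which $\widetilde\sG$ is invertible. In other words, $\widetilde\sG$ comes from a deformation of $(S,\varphi,G)$.

Since $\mathbf R\pi_*T_S=\sI_{\{x,y\}}\otimes T_X$, the first order deformations of $S$ are the blow-ups of those of $(X,x,y)$. Those to which $\sO_S(1)$ and $G$ extend are those to which $H$ and $L$ extend. They form a space of dimension $18+4$. As $\tH^1(\sO_S)=0$, the extension of $G$ is unique and, by the Euler sequence,
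\begin{equation}\label{E:tangent}
\h^0(\varphi^*T_P)=(m+1)^2-1=m^2+2m .
\end{equation}
This is the dimension of the space of deformations of $\varphi$ with $S$ fixed, and (c) follows.
\end{proof}

\begin{proposition}\label{P:plus}
$\h^1(D^+(M))\leq m^2+2m$.
\end{proposition}

\begin{proof}
Take $\varphi'=\varphi$ and $F'=F=G$. By Lemma~\ref{L:koszul} there is an exact sequence
\[
\tH^3(N_1\otimes\sH_2)\lra\tH^1(D^+(M))^*\lra\tH^2(N_1\otimes\sH_1).
\]
By (A1), $\tH^3$ and $\tH^4$ of $N_1(-a,-a)$ vanish for $0\leq a<r$. Since $\dim Y=4$, (B2) implies that $\tH^3(N_1\otimes\sH_2)=0$.

The sheaf $\sH_1$ vanishes where $s$ is surjective, so it is supported on $\Delta$ and on a finite set. The latter does not contribute to $\tH^2$ and we disregard it. Near $\Delta$ the image of $s$ is $\sI_\Delta$, and there is a natural surjection $\sH_1\to\sV|_\Delta=\varphi^*\Omega_P$. Its kernel is the image of the map
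\[
\sV\otimes\sV\lra\sH_1,\qquad v\otimes w\longmapsto s(v)w .
\]
This map is alternating, and it kills $v\otimes w$ whenever $s(v)=0$. Hence it factors through $\wed^2\sI_\Delta$. As $\sI_\Delta$ is locally generated by a regular sequence of length $2$, one has $\wed^2\sI_\Delta=\wed^2(\sI_\Delta/\sI_\Delta^2)=\omega_S$. Since $N_1|_\Delta=\omega_S$, we get an exact sequence
\[
\omega_S^{\otimes2}\lra N_1\otimes\sH_1\lra\omega_S\otimes\varphi^*\Omega_P\lra0 .
\]
Now $\h^2(\omega_S^{\otimes2})=\h^0(\sO_S(-R))=0$, so $\tH^2$ of every quotient of $\omega_S^{\otimes2}$ vanishes. (This is the reason for blowing up $X$.) Finally, $\h^2(\omega_S\otimes\varphi^*\Omega_P)=m^2+2m$ by \eqref{E:tangent}.
\end{proof}

\begin{proposition}\label{P:sym}
Let $\gamma\colon U\to\Hom(M_{-1},M_0^*)$ be a linear map such that
\[
(\gamma(u)a)(u'a)=(\gamma(u')a)(ua)\qquad\text{for all } u,u'\in U,\ a\in M_{-1}.
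\]
Then $\gamma(u)=\psi u-u\chi$ for a symmetric map $\psi\colon M_0\to M_0^*$ and a map $\chi\colon M_{-1}\to M_1^*$. The same holds with $M^\vee$ in place of $M$.
\end{proposition}

\begin{proof}
Take $\varphi'=\varphi$, $F'=G$ and $F=G^D$, so that $N=G(-1)\boxtimes G(-1)$. (For $M^\vee$, exchange $G$ and $G^D$ throughout.) The involution $\tau$ exchanging the factors of $Y$ acts naturally on $N$ and $\sL$, compatibly with $\varepsilon$, and hence on $\sK$.

The terms of the complex $\tH^2(\sK^\bullet)$ are built from the components of degree $-2,-1,0$ of $M\otimes M$. Since $M$ consists of classes of cohomological degree $1$, $\tau$ acts on these components as minus the exchange of factors. The anti-invariant subcomplex is therefore
\[
\wed^2U\otimes S^2M_{-1}\lra U\otimes M_{-1}\otimes M_0\lra S^2M_0\oplus(M_{-1}\otimes M_1).
\]
Up to non-zero constants, its differentials are
\begin{gather*}
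(u\wedge u')\otimes a^2\longmapsto u'\otimes a\otimes ua-u\otimes a\otimes u'a,\\
u\otimes a\otimes w\longmapsto(ua\cdot w,\ a\otimes uw).
\end{gather*}
The proposition says that the dual of this complex is exact in the middle. We thus have to show that $\tau$ acts trivially on $\HH^1(\sK)$.

Consider the $\tau$-equivariant edge map
\begin{equation}\label{E:edge}
\HH^1(\sK)\lra\tH^1\big(N\otimes S^2(\Cok\varepsilon)\big).
\end{equation}
Apart from a summand with finite support, $\Cok\varepsilon$ is a line bundle on $\Delta$, on which $\tau$ acts by $-1$. Moreover, $\tau$ acts trivially on $N|_\Delta$. Hence it acts trivially on the target of \eqref{E:edge}, and it suffices to prove that this map is injective.

By \eqref{E:full}, we may replace $\sK$ by $N_1\otimes\wed^\bullet\sV$. Apart from summands with finite support, the cohomology sheaf of this Koszul complex in degree $-j$ is the bundle $G^{\otimes2}\otimes\wed^j\sN^\vee$ on the surface $\Delta$. The kernel of \eqref{E:edge} is therefore a quotient of $\tH^2(G^{\otimes2}\otimes\sN^\vee)$. This group vanishes by (B1) and (A1).
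\end{proof}

\section{The case of large charge}\label{S:large}

In this section $n=m$, $k=p=d-m-2$ and $V=U\otimes\CC^2$. As $d$ varies, $k$ takes all sufficiently large values.

\begin{lemma}\label{L:torelli}
Let $M$, $M'$ be the modules of two points of $\cT$, and assume that $g^*E(M)\simeq E(M')$ for some $g\in\GL(V)$. Then $g=g_1\otimes g_2$ with $g_1\in\GL(U)$, $g_2\in\GL_2$. Moreover, up to a scalar, $g_1$ is induced by an isomorphism between $(S,\sO_S(1),G)$ and $(S',\sO_{S'}(1),G')$.
\end{lemma}

\begin{proof}
By Remark~\ref{R:monads}(i), the kernel of
\[
\wed^2V\lra\Hom(A,B),\qquad v\wedge v'\longmapsto\beta(v)\alpha(v'),
\]
depends only on the isomorphism class of the instanton bundle. For $E(M)$, condition (A4) shows that this kernel is
\[
(I_2\otimes\wed^2\CC^2)\oplus(\wed^2U\otimes S^2\CC^2).
\]
Its annihilator in $\wed^2V^*$ consists of the forms $q\otimes\det$, where $q\in S^2U^*$ is orthogonal to $I_2$. Such a form has rank $2$ if and only if $q=\ell^2$ with $[\ell]\in P$ a common zero of $I_2$. It then corresponds to the plane $\ell\otimes(\CC^2)^*\subset V^*$.

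An endomorphism of $V^*$ preserving all these planes is a $2\times2$ matrix of endomorphisms of $U^*$, each of which has every $\ell$ with $[\ell]\in\varphi(S)$ as an eigenvector. Since $\varphi(S)$ is irreducible and spans $P$, the four entries are scalars. Thus $E(M)$ determines the subalgebra $1\otimes\End\CC^2$ of $\End V$, and so does $E(M')$. It follows that $g$ normalizes this subalgebra. By the Skolem--Noether theorem, $g=g_1\otimes g_2$.

One has $(1\otimes g_2)^*E(M)\simeq E(M)$. Hence $g^*E(M)\simeq E(M'')$, where $M''$ is obtained from $M$ by composing the isomorphism $U\simeq\tH^0(\sO_S(1))$ with $g_1$. The space of morphisms between the monads of $E(M')$ and $E(M'')$ has dimension $1$, so $\SL_2$ acts trivially on it. An invariant morphism of monads is a homomorphism of modules, and Corollary~\ref{C:hom}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
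The spaces $M_j$ form vector bundles over $\cT$, so the bundles $g^*E(M)$ define a morphism
\[
\Phi\colon\cT\times\GL(V)\lra\mathrm I(n,k).
\]
Let $Z$ be the closure of its image. The image is a union of $\GL(V)$-orbits, one for each point of $\cT_0$. By Lemma~\ref{L:torelli}, each orbit arises from finitely many points of $\cT_0$, and $1\otimes\GL_2$ has finite index in the stabilizer of $E(M)$. Hence
\[
\dim Z=22+(2n+2)^2-4=4n^2+8n+22 .
\]
On the other hand, by Lemma~\ref{L:decomp}, Corollary~\ref{C:hom}(c) and Proposition~\ref{P:plus}, the first cohomology group of the deformation complex of $E(M)$ has dimension at most
\[
(22+n^2+2n)+3(n^2+2n)=4n^2+8n+22 .
\]
By Remark~\ref{R:monads}(iii),(iv), the scheme of monads is smooth at the monad of $E(M)$ and coincides, near this point, with the inverse image of $Z$. Thus $Z$ is a generically smooth irreducible component of $\mathrm I(n,k)$.

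By Lemma~\ref{L:torelli}, the dominant morphism $\cT\times\GL(V)\to\mathcal B\to\cF_d$ is constant on the fibres of $\Phi$. As the characteristic is $0$, it factors through a dominant rational map $Z\dashrightarrow\cF_d$. For large $d$, $\cF_d$ is of general type by Remark~\ref{R:k3}(iii).

Finally, if $u,u'$ are as in (A5), then $E(M)$ is trivial on the line spanned by $(u,0)$ and $(0,u')$, by Remark~\ref{R:monads}(ii).
\end{proof}

\section{The symplectic case}\label{S:sympl}

In this section $k=m+1$ and $n=p-1$. As $d$ varies, $n$ takes all sufficiently large values. Fix a vector space $V$ of dimension $2p$ and a symplectic vector space $W$ of dimension $2p+2m$, and let $\mathcal M$ be the scheme of symplectic monads with $A=U$. The group $\Gamma:=\GL(V)\times\Sp(W)$ acts on $\mathcal M$. By Definition~\ref{D:tight}(b), each point of $\cT$ determines a $\Gamma$-orbit $\mathcal O_M\subset\mathcal M$.

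\begin{lemma}\label{L:orbits}
\emph{(a)} If $\mathcal O_M=\mathcal O_{M'}$, then $(S,\varphi,G)\simeq(S',\varphi',G')$.

\emph{(b)} $\dim\mathcal O_M=\dim\Gamma-1$.

\emph{(c)} At the points of $\mathcal O_M$, the tangent space of $\mathcal M$ has dimension at most $\dim\mathcal O_M+22+m^2+2m$.
\end{lemma}

\begin{proof}
(a) A symplectic monad makes $V\oplus W\oplus V^*$ into a module, by $uv:=\alpha(v)u$ and $(uw)(v):=\langle w,uv\rangle$. Its isomorphism class depends only on the $\Gamma$-orbit, and for $\mathcal O_M$ it is $M\oplus M^\vee$. Hence $M'$ embeds into $M\oplus M^\vee$, and the assertion follows from Corollary~\ref{C:hom}(a),(b).

(b) Use block notation with respect to $V=M_{-1}\oplus M_1^*$ and $W=M_0\oplus M_0^*$. The Lie algebra of $\Gamma$ consists of the pairs $(\chi,\psi)\in\End V\oplus\End W$ such that $\psi_{22}=-\psi_{11}^t$ and $\psi_{12}$, $\psi_{21}$ are symmetric. Such a pair defines the tangent vector $u\mapsto\psi u-u\chi$.

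This vector is zero if and only if the triples
\[
(\chi_{11},\psi_{11},-\chi_{22}^t),\qquad(\chi_{21},\psi_{21},\chi_{21}^t),\qquad(\chi_{12},\psi_{12},\chi_{12}^t)
\]
are homomorphisms $M\to M$, $M\to M^\vee$ and $M^\vee\to M$, respectively. By Corollary~\ref{C:hom}(b), the stabilizer has dimension $1$.

(c) A tangent vector to $\mathcal M$ is a linear map $\xi\colon U\to\Hom(V,W)$ such that
\[
\langle\xi(u)v,\,u'v\rangle+\langle uv,\,\xi(u')v\rangle=0\qquad\text{for all } u,u'\in U,\ v=(a,c)\in V .
\]
We separate this equation according to the degree in $a$. The part that is quadratic in $a$ says that $\xi_{21}$ satisfies the hypothesis of Proposition~\ref{P:sym}. The part that is quadratic in $c$ says the same about $\xi_{12}$ and $M^\vee$. By that proposition, these two blocks are tangent to $\mathcal O_M$.

The part that is bilinear in $a$ and $c$ says that $(\xi_{11},\xi_{22}^t)$ is a $1$-cocycle of $D(M,M)$, and coboundaries correspond to vectors tangent to $\mathcal O_M$. It remains to apply Corollary~\ref{C:hom}(c).
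\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
Let $\widetilde\cT\to\cT$ be the principal $\Gamma$-bundle of pairs consisting of an isomorphism $V\simeq M_{-1}\oplus M_1^*$ and a symplectic isomorphism $W\simeq M_0\oplus M_0^*$. It is irreducible, and it comes with a morphism $\widetilde\cT\to\mathcal M$ whose image is the union of the orbits $\mathcal O_M$. Let $\widetilde Z$ be the closure of this image.

One has $\dim\cT=22+(m+1)^2$. The points of $\cT$ giving a fixed isomorphism class of $(S,\varphi,G)$ form finitely many orbits of the scalars $\CC^*\subset\GL(U)$, and the scalars do not change $\mathcal O_M$. By Lemma~\ref{L:orbits}(a),(b),
\[
\dim\widetilde Z=(\dim\Gamma-1)+22+m^2+2m .
\]
By Lemma~\ref{L:orbits}(c), $\widetilde Z$ is a generically smooth irreducible component of $\mathcal M$. Its quotient $Z^s$ by $\GL(U)\times\Sp(W)$ is a generically smooth irreducible component of $\mathrm I^s(n,k)$, of dimension
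\[
4p^2-1+22+m^2+2m-(m+1)^2=4n^2+8n+24 .
\]

The action of $\GL(U)$ on $\cT$ does not change the point of $\cT_0$. By Lemma~\ref{L:orbits}(a), the period map $\widetilde\cT\to\cF_d$ is therefore constant on the fibres of $\widetilde\cT\to Z^s$. It induces a dominant rational map $Z^s\dashrightarrow\cF_d$, and $\cF_d$ is of general type for large $d$.

It remains to find a line on which $E^s(M)$ is trivial. Let $a$ be as in (A4) and let $c\in M_1^*$. For $v=(a,0)$ and $v'=(0,c)$, the map $\beta(v')\alpha(v)\colon U\to U^*$ is, up to sign, the bilinear form $(u,u')\mapsto c(uu'a)$. By (A4), every linear form on $S^2U/I_2$ can be written as $q\mapsto c(qa)$. Choose linearly independent $\ell_0,\dots,\ell_m\in U^*$ with $[\ell_i]\in\varphi(S)$. Then there is $c$ such that $c(uu'a)=\sum_i\ell_i(u)\ell_i(u')$, and this form is nondegenerate.
\end{proof}

\appendix
\section{A degeneration to an elliptic surface}\label{A:elliptic}

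We prove here that condition (A5) holds generically. In this appendix $\cT_0$ is the whole variety defined at the beginning of Section~\ref{S:modules}.

\begin{proposition}\label{P:split}
Let $d$ be large in terms of $m$. For a general point of $\cT_0$ and general $u,u'\in\tH^0(\sI_{\{x,y\}}(H))$, the map $uu'\colon M_{-1}\to M_1$ is bijective.
\end{proposition}

\begin{proof}
At a general point both spaces have dimension $p$. The kernel of $uu'$ is a quotient of $\tH^0(\mathscr C)$, where
\[
\mathscr C:=\Cok\big(uu'\colon\sO_X(L-H)\lra\sI_{\{x,y\}}(L+H)\big).
\]
The sheaves $\mathscr C$ form a flat family over the irreducible variety parametrizing a point of $\cT_0$ and two non-zero sections $u,u'$. By semicontinuity, it suffices to find one member with $\tH^0(\mathscr C)=0$.

We use the elliptic surface $\rho\colon X_0\to\PP^1$ of Remark~\ref{R:k3}(i), on which $|H|=\sigma+|(m+2)f|$. Put $N:=L+H$, so that $N\cdot f=1$ and $N\cdot\sigma=m+1$. An effective divisor of degree $c$ on a polarized K3 surface has square $\geq-2c^2$. Since $N\cdot H=2m+3$ and $N^2=2m+4-2d$, it follows that $\tH^0(N)=0$ for large $d$.

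On every fibre of $\rho$, $N$ has $\h^0=1$ and $\h^1=0$, while $N-2\sigma$ has no sections. Hence $\mathscr A:=\rho_*N$ is a line bundle whose formation commutes with base change, and it is a subbundle of the rank $2$ bundle $\mathscr E:=\rho_*(N|_{2\sigma})$. Let $\mathscr Q:=\mathscr E/\mathscr A$. The bundle $\mathscr E$ is an extension of $\sO_{\PP^1}(m+1)$ by $\sO_{\PP^1}(m+3)$, so $\h^0(\mathscr E(-2))=2m+2$. Since $\tH^0(\mathscr A)=0$, the space $\tH^0(\mathscr E(-2))$ embeds into $\tH^0(\mathscr Q(-2))$. Consequently, general points $t_1,\dots,t_{2m+2}\in\PP^1$ have the following property:
\begin{enumerate}
\item[($*$)] a section of $\mathscr E(-2)$ whose image in $\mathscr Q(-2)$ vanishes at all the $t_i$ is zero.
\end{enumerate}

Let $f_i$ be the fibre over $t_i$. Choose $x\in f_1$ and $y\in f_2$, not on $\sigma$ and not at the zero of the non-trivial section of $N|_{f_1}$, respectively $N|_{f_2}$. These points impose independent conditions on $|H|$. We can choose $u,u'$ such that the divisor of $uu'$ is
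\[
Q=2\sigma+2f_1+2f_2+f_3+\dots+f_{2m+2}.
\]
Then $\tH^0(\mathscr C)$ consists of the sections $e$ of $N|_Q$ that vanish at $x$ and $y$.

Let $\bar e\in\tH^0(\mathscr E)$ be the restriction of such a section to $2\sigma$. Put $\mathfrak d:=2t_1+2t_2+t_3+\dots+t_{2m+2}$. The restriction of $e$ to $\rho^*\mathfrak d=Q-2\sigma$ is a section of $\mathscr A|_{\mathfrak d}$, so the image of $\bar e$ in $\mathscr Q$ vanishes on $\mathfrak d$. By the choice of $x$ and $y$, $e$ vanishes on $f_1$ and $f_2$. Hence $\bar e$ comes from a section of $\mathscr E(-t_1-t_2)\simeq\mathscr E(-2)$, whose image in $\mathscr Q(-2)$ vanishes at all the $t_i$. By ($*$), $\bar e=0$.

Thus $e$ is a section of $(N-2\sigma)|_{\rho^*\mathfrak d}$. As $N-2\sigma$ has no sections on any fibre, $e=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ao1} V. Ancona and G. Ottaviani, \emph{Stability of special instanton bundles on $\PP^{2n+1}$}, Trans. Amer. Math. Soc. 341 (1994), 677--693.

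\bibitem{ao2} V. Ancona and G. Ottaviani, \emph{On moduli of instanton bundles on $\PP^{2n+1}$}, Pacific J. Math. 171 (1995), 343--351.

\bibitem{ao3} V. Ancona and G. Ottaviani, \emph{On the irreducible components of the moduli space of instanton bundles on $\PP^5$}, in: Geometry Seminars 1998--1999, Univ. Bologna, 2000.

\bibitem{bea} A. Beauville, \emph{Fano threefolds and K3 surfaces}, in: The Fano Conference, Univ. Torino, 2004, 175--184.

\bibitem{bei} A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem{cgk} E. Corrigan, P. Goddard and A. Kent, \emph{Some comments on the ADHM construction in $4k$ dimensions}, Comm. Math. Phys. 100 (1985), 1--13.

\bibitem{chms} L. Costa, N. Hoffmann, R. M. Mir\'o-Roig and A. Schmitt, \emph{Rational families of instanton bundles on $\PP^{2n+1}$}, Algebr. Geom. 1 (2014); arXiv:1204.5077.

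\bibitem{co} L. Costa and G. Ottaviani, \emph{Nondegenerate multidimensional matrices and instanton bundles}, Trans. Amer. Math. Soc. 355 (2003); arXiv:math/0103078.

\bibitem{do} I. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996), 2599--2630.

\bibitem{ht} M. Halic and R. Tajarod, \emph{On the rationality of the moduli space of instanton bundles on the projective 3-space}, arXiv:1805.06414.

\bibitem{hn} A. Hirschowitz and M. S. Narasimhan, \emph{Fibr\'es de 't Hooft sp\'eciaux et applications}, in: Enumerative Geometry and Classical Algebraic Geometry, Progr. Math. 24, Birkh\"auser, 1982.

\bibitem{ho} N. Hoffmann, \emph{Independent parameters for special instanton bundles on $\PP^{2n+1}$}, J. Geom. Phys. 61 (2011); arXiv:1107.4757.

\bibitem{huy} D. Huybrechts, \emph{Lectures on K3 Surfaces}, Cambridge Univ. Press, 2016.

\bibitem{kn} A. L. Knutsen, \emph{On $k$th-order embeddings of K3 surfaces and Enriques surfaces}, Manuscripta Math. 104 (2001); arXiv:math/0008169.

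\bibitem{ma} S. Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. 212 (2018); arXiv:1701.03225.

\bibitem{muk} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector Bundles on Algebraic Varieties (Bombay, 1984), Oxford Univ. Press, 1987, 341--413.

\bibitem{mum} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem{oss} C. Okonek, M. Schneider and H. Spindler, \emph{Vector Bundles on Complex Projective Spaces}, Progr. Math. 3, Birkh\"auser, 1980.

\bibitem{os} C. Okonek and H. Spindler, \emph{Mathematical instanton bundles on $\PP^{2n+1}$}, J. Reine Angew. Math. 364 (1986), 35--50.

\bibitem{st} H. Spindler and G. Trautmann, \emph{Special instanton bundles on $\PP_{2N+1}$, their geometry and their moduli}, Math. Ann. 286 (1990), 559--592.

\bibitem{vo} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge Univ. Press, 2003.

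\end{thebibliography}

\end{document}
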